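\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{A sharp lower bound on the size-Ramsey numbers of tight trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
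\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, let $\hat R_r(H)$ be the least number of edges in a $k$-uniform hypergraph all of whose $r$-edge-colorings contain a monochromatic $H$. Dudek, La Fleur, Mubayi, and R\"odl proved that $\hat R_2(T)=O(n^{\ell+1})$ for every $k$-uniform $\ell$-tree $T$ on $n$ vertices. They observed that this is best possible when $\ell=1$ and asked whether it is best possible when $\ell\ge2$.

We settle their question for tight trees, the case $\ell=k-1$, in every uniformity: there is a $k$-uniform tight tree $T$ on at most $n$ vertices with $\hat R_2(T)=\Theta_k(n^k)$. In fact, every $k$-uniform hypergraph which has an edge whose $(k-1)$-subsets all have degree at least $s$ has size-Ramsey number $\Omega_k(s^k)$. The proof colors each edge of the host by the parity of a transversal number.

The method also gives lower bounds for all $k$, $\ell$, and $r$. These show that the exponent $\ell+1$ is best possible whenever $r\ge\min\{\ell,k-\ell+1\}$, and that with two colors it is best possible for all $\ell<k\le5$.
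\end{abstract}

\section{Introduction}

Let $G$ and $H$ be $k$-uniform hypergraphs. We write $G\to_rH$ if, however the edges of $G$ are colored with $r$ colors, some color class contains a copy of $H$. The \emph{$r$-color size-Ramsey number} $\hat R_r(H)$ and the \emph{$r$-color Ramsey number} $R_r(H)$ are, respectively, the fewest edges and the fewest vertices that such a $G$ can have. We abbreviate $\hat R_2$ and $R_2$ to $\hat R$ and $R$. Taking $G$ to be complete gives
\begin{equation}\label{eq:trivial}
\hat R_r(H)\le\binom{R_r(H)}{k}.
\end{equation}

For $1\le\ell<k$, a $k$-uniform hypergraph without isolated vertices is an \emph{$\ell$-tree} if its edges can be listed as $e_1,e_2,\dots$ so that, for each $i\ge2$, the set $e_i\cap(e_1\cup\dots\cup e_{i-1})$ has at most $\ell$ vertices and lies inside one of the earlier edges. It is a \emph{tight tree} if each of these sets has exactly $k-1$ vertices.

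The size-Ramsey number was introduced by Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS}, and for trees in graphs it is well understood. Beck~\cite{B1} showed that it is linear for paths, and Friedman and Pippenger~\cite{FP} extended this to trees of bounded degree. Beck~\cite{B2} also proved a lower bound for arbitrary trees, which Dellamonica~\cite{D} showed is always correct up to a constant factor. The worst case is the double star, whose size-Ramsey number is quadratic. For hypergraphs, Letzter, Pokrovskiy, and Yepremyan~\cite{LPY} obtained a linear bound for trees of bounded degree. Without a degree restriction, the following was known.

\begin{theorem}[Dudek, La Fleur, Mubayi, and R\"odl~\cite{DLMR}]\label{thm:DLMR}
Let $1\le\ell<k$. Every $k$-uniform $\ell$-tree $T$ on at most $n$ vertices satisfies $\hat R(T)=O_k(n^{\ell+1})$. When $\ell=1$ this is best possible.
\end{theorem}

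\begin{question}[\cite{DLMR}]\label{q}
Fix $2\le\ell<k$. Is there, for every $n$, a $k$-uniform $\ell$-tree $T$ on at most $n$ vertices with $\hat R(T)=\Omega(n^{\ell+1})$?
\end{question}

We know of no published lower bound which is better than quadratic for any pair $(k,\ell)$. In this paper we answer Question~\ref{q} affirmatively for $\ell=k-1$ and every $k$. The lower bound depends only on the degrees around a single edge.

\begin{theorem}\label{thm:main}
Let $2\le m\le k$ and $t\ge s\ge1$ be integers. Suppose that a $k$-uniform hypergraph $H$ has an edge containing $m$ sets of size $k-1$ whose degrees are at least $s$, one of which has degree at least $t$. Then
\[
\hat R(H)\ge\frac tk\left(\frac{s}{k2^k}\right)^{m-1}.
\]
\end{theorem}

For $k=m=2$ this is Beck's bound for double stars, up to a constant factor. The order $ts^{m-1}$ cannot be improved for any choice of the parameters (see Proposition~\ref{prop:partite}).

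Let $T^{(k,\ell)}_s$ be the $k$-uniform hypergraph consisting of an edge $e$, the \emph{center}, and for each $\ell$-set $K\subseteq e$ a further $s$ \emph{pendant} edges which meet $e$ exactly in $K$, where no two pendant edges meet outside $e$. This is an $\ell$-tree on $k+\binom k\ell(k-\ell)s$ vertices. We write $T_s^{(k)}$ for the tight tree $T_s^{(k,k-1)}$.

\begin{corollary}\label{cor:tight}
For all $k\ge2$ we have $\hat R(T_s^{(k)})=\Theta_k(s^k)$. Hence the largest size-Ramsey number of a $k$-uniform tight tree on at most $n$ vertices is $\Theta_k(n^k)$.
\end{corollary}

Since $R(T_s^{(k)})=O_k(s)$, these trees attain the bound \eqref{eq:trivial} up to a constant factor.

We extend Corollary~\ref{cor:tight} to general $\ell$ and $r$ in two ways. In the first, each extra color multiplies the exponent by a factor depending on $r$, which is most useful when $k-\ell$ is small. In the second, each extra color adds one to the exponent.

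\begin{theorem}\label{thm:mod}
Let $r\ge2$ and $1\le\ell<k$ be integers and set $g=\ceiling{\frac{k-\ell}{r-1}}$. Then
\[
\hat R_r(T_s^{(k,\ell)})=\Omega_k\big(s^{\ceiling{(\ell+1)/g}}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:depth}
For all integers $r\ge2$ and $2\le\ell<k$,
\[
\hat R_r(T_s^{(k,\ell)})=\Omega_k(s^a),\qquad\text{where }a=\min\left\{\ell+1,\ \ceiling{\frac{\ell}{k-\ell}}+r\right\}.
\]
\end{theorem}

Together these give the following.

\begin{corollary}\label{cor:all}
Let $r\ge2$ and $2\le\ell<k$. If $r\ge\min\{\ell,k-\ell+1\}$ or $(k,\ell)=(5,3)$, then the largest $r$-color size-Ramsey number of a $k$-uniform $\ell$-tree on at most $n$ vertices is $\Theta_{r,k}(n^{\ell+1})$. In particular, the answer to Question~\ref{q} is yes when $\ell=k-1$, when $\ell=2$, and when $k\le5$.
\end{corollary}

We do not decide Question~\ref{q} for the remaining pairs $(k,\ell)$. We do show that, for two colors and $\ell\le k/2$, Theorem~\ref{thm:depth} gives the true order for our trees.

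\begin{proposition}\label{prop:loose}
For all $2\le\ell\le k/2$ we have $\hat R(T_s^{(k,\ell)})=\Theta_k(s^3)$.
\end{proposition}

\subsection{Notation}

A \emph{$k$-graph} is a $k$-uniform hypergraph, and $|G|$ is the number of edges of $G$. The \emph{degree} of a set of vertices is the number of edges containing it. Once $k$ and $\ell$ are fixed, we put $d=k-\ell$ and call the $\ell$-subsets of an edge its \emph{faces}. A \emph{sunflower} with \emph{kernel} $K$ is a family $\{K\cup X_1,\dots,K\cup X_x\}$ in which the \emph{petals} $X_i$ are nonempty, pairwise disjoint, and disjoint from $K$. We write $[m]=\{1,\dots,m\}$. Asymptotic notation refers to $s$ or $n$ tending to infinity, and the implied constants may depend on the subscripts.

\subsection{Organization of the paper}

Section~\ref{sec:upper} contains the upper bounds which our results match. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorems~\ref{thm:mod} and~\ref{thm:depth} in Section~\ref{sec:general}. The corollaries and Proposition~\ref{prop:loose} are proved in Section~\ref{sec:cor}, and Section~\ref{sec:conclusion} lists some problems.

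\section{Upper bounds on the size-Ramsey numbers of trees}\label{sec:upper}

We need the upper bound of Theorem~\ref{thm:DLMR} for any number of colors, so we include a proof. As in~\cite{DLMR}, the host is a partial Steiner system.

\begin{proposition}\label{prop:upper}
Let $r\ge2$ and $1\le\ell<k$. Every $k$-uniform $\ell$-tree $T$ on at most $n$ vertices satisfies $R_r(T)=O_{r,k}(n)$ and $\hat R_r(T)=O_{r,k}(n^{\ell+1})$.
\end{proposition}

\begin{proof}
Let $G$ be a maximal $k$-graph on $N\ge k$ vertices in which no two edges share $\ell+1$ vertices. By maximality, $|G|\binom k{\ell+1}N^{k-\ell-1}\ge\binom Nk$. Thus $cN^{\ell+1}\le|G|\le N^{\ell+1}$ for some $c=c(k)\in(0,1]$. Take $N=\ceiling{2rn/c}$.

In any $r$-coloring of $G$, some color class has more than $nN^\ell$ edges. As long as some $\ell$-set has degree between $1$ and $n$ in this class, delete all edges containing it. We are left with a nonempty $k$-graph $G'$ in which every face is the kernel of a sunflower of more than $n$ edges.

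We embed $T$ in $G'$ one edge at a time. Let $W$ be the set of vertices used so far, and let $K\subseteq W$ be the image of the part of the next edge which is already embedded. Then $|K|\le\ell$ and $K$ lies in an edge of $G'$. Choose an edge $f\supseteq K$ of $G'$ with $|f\cap W|$ minimum. Suppose there is $v\in(f\cap W)\setminus K$, and take a face $K'$ with $K\subseteq K'\subseteq f\setminus\{v\}$. Some petal at $K'$ avoids $W$, and the corresponding edge contradicts the choice of $f$. So $f\cap W=K$, and we may use $f$ as the next edge.
\end{proof}

The next proposition shows that Theorem~\ref{thm:main} is sharp.

\begin{proposition}\label{prop:partite}
Let $2\le m\le k$ and $t\ge s\ge1$. Let $T$ be the tight tree obtained from an edge by attaching $t$ pendant edges at one of its $(k-1)$-subsets and $s$ pendant edges at each of $m-1$ others. Then $\hat R(T)\le(3m)^m\,ts^{m-1}$.
\end{proposition}

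\begin{proof}
Let $G$ be the complete $k$-partite $k$-graph with $|V_1|=3mt$, $|V_2|=\dots=|V_m|=3ms$, and all other parts of size one. Consider the larger class of a $2$-coloring. As long as, for some $i\in[m]$, a $(k-1)$-set avoiding $V_i$ has degree between $1$ and $|V_i|/(3m)$, delete all edges containing it. Each $i$ accounts for at most $|G|/(3m)$ deletions, so some edge survives. This edge is the center of a copy of $T$, since the new vertices at different $(k-1)$-subsets lie in different parts.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the idea. If the host has few edges, we can find a family $\cF$ of nonempty sets such that every possible center contains a member of $\cF$, while for any given $(k-1)$-set only a few vertices create a new member of $\cF$ when added to it. For each edge, consider the least number of vertices needed to meet all members of $\cF$ inside it. Deleting a suitable vertex from the center lowers this number by exactly one, and adding almost any vertex in its place leaves the number unchanged. Its parity is therefore the coloring we want.

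We set this up for general $\ell$, as it is needed again in Section~\ref{sec:general}. Given a family $\cF$ of nonempty sets, a \emph{transversal for $S$} is a subset of $S$ which meets every member of $\cF$ contained in $S$. Let $\tau(S)$ be the smallest size of a transversal for $S$. Note that $\tau$ is monotone under inclusion.

\begin{observation}\label{obs:drop}
If $Z$ is a smallest transversal for $S$ and $Y\subseteq Z$, then $\tau(S\setminus Y)=\tau(S)-|Y|$. Consequently every $k$-set $e$ has a face $K$ with $\tau(K)=\max\{\tau(e)-d,0\}$.
\end{observation}

\begin{proof}
The set $Z\setminus Y$ is a transversal for $S\setminus Y$, and adding $Y$ to any transversal for $S\setminus Y$ gives one for $S$. For the second statement, take a smallest transversal $Z$ for $e$ and delete from $e$ a $d$-set which either lies in $Z$ or contains $Z$.
\end{proof}

We obtain $\cF$ by repeatedly replacing sunflowers with their kernels. This is a standard device from the delta-system method~\cite{DEF}, and a similar closure appears in Razborov's work on monotone circuits~\cite{R}. Here we apply it only to sunflowers with small petals.

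\begin{lemma}\label{lem:family}
Let $1\le\ell<k$, and let $g,p,j,x$ be positive integers with $g\le d$ and $j\le\ceiling{p/g}$. Let $\cD$ be a family of $p$-sets, and suppose that fewer than $x^j$ sequences of $j$ distinct vertices lie inside a member of $\cD$. Then there is a family $\cF$ of nonempty sets such that
\begin{enumerate}[label=(\roman*)]
\item every member of $\cD$ contains a member of $\cF$, and
\item in every sunflower of $k$-sets whose kernel $K$ has size $\ell$, all but at most $2^\ell(x-1)$ members $f$ satisfy
\[
\tau(K)\le\tau(f)\le\tau(K)+d-g.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We define \emph{heavy} sets, all of size at most $p$, by downward induction on their size. A $p$-set is heavy if it belongs to $\cD$. A smaller set is heavy if it is the kernel of a sunflower of $x$ heavy sets whose petals have size at most $g$. Every heavy set lies inside a member of $\cD$.

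\begin{claim}\label{clm:empty}
The empty set is not heavy.
\end{claim}

\begin{proofclaim}
We show by induction on $i\ge0$ that if $S$ is heavy and $|S|<p-(i-1)g$, then there are at least $x^i$ sequences $(v_1,\dots,v_i)$ of distinct vertices outside $S$ such that $S\cup\{v_1,\dots,v_i\}$ lies inside a member of $\cD$.

This is clear for $i=0$. If $i\ge1$, then $|S|<p$, so $S$ is the kernel of a sunflower of heavy sets $S\cup X_1,\dots,S\cup X_x$, each of size less than $p-(i-2)g$. For each $h\in[x]$, choose $v_1\in X_h$ and follow it by any of the $x^{i-1}$ sequences which the induction hypothesis gives for $S\cup X_h$. As the petals are disjoint, this yields $x^i$ different sequences.

Since $0<p-(j-1)g$, the case $S=\emptyset$, $i=j$ would contradict the assumption on $\cD$.
\end{proofclaim}

Let $\cF$ be the family of inclusion-minimal heavy sets. Its members are nonempty by Claim~\ref{clm:empty}, and (i) holds.

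For (ii), call a member $f=K\cup X$ of the sunflower \emph{exceptional} if it contains some $F\in\cF$ with $1\le|F\cap X|\le g$, and fix one such $F$ for each exceptional member. If more than $2^\ell(x-1)$ members are exceptional, then $x$ of the chosen sets have the same intersection $S$ with $K$. They form a sunflower with kernel $S$ and petals of size at most $g$. So $S$ is heavy, contradicting their minimality.

Now suppose $f=K\cup X$ is not exceptional. Every member of $\cF$ inside $f$ either lies in $K$ or contains more than $g$ of the $d$ vertices of $X$. Hence a transversal for $K$, together with any $d-g$ vertices of $X$, is a transversal for $f$. This gives the upper bound in (ii), and the lower bound is monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\ell=k-1$ and $x=\ceiling{s/2^k}$, and let $G$ be a $k$-graph with
\[
|G|<\frac tk\left(\frac xk\right)^{m-1}.
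\]
We must $2$-color $G$ without creating a monochromatic $H$.

Let $\cD$ be the family of $(m-1)$-sets which lie in a $(k-1)$-set of degree at least $t$ in $G$. There are at most $k|G|/t$ such $(k-1)$-sets. So at most $k^{m}|G|/t<x^{m-1}$ sequences of $m-1$ distinct vertices lie inside a member of $\cD$. Apply Lemma~\ref{lem:family} with $g=1$ and $p=j=m-1$. Color an edge $f$ red if $\tau(f)$ is odd and blue if $\tau(f)$ is even.

Suppose there is a monochromatic copy of $H$. It has an edge $e$ with distinct vertices $v_1,\dots,v_m$ such that, in the copy, each $e\setminus\{v_i\}$ has degree at least $s$ and $e\setminus\{v_1\}$ has degree at least $t$. Every $(m-1)$-subset of $e\setminus\{v_1\}$ belongs to $\cD$ and so contains a member of $\cF$. A set of at most $k-m$ vertices misses one of these subsets, and therefore
\[
\tau(e)\ge k-m+1.
\]
Thus a smallest transversal for $e$ contains some $v_i$. By Observation~\ref{obs:drop}, the face $K=e\setminus\{v_i\}$ satisfies $\tau(K)=\tau(e)-1$.

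The edges of the copy which contain $K$ form a sunflower with at least $s>2^{k-1}(x-1)$ members. Since $d=g=1$, Lemma~\ref{lem:family}(ii) shows that one of them, $f$, has $\tau(f)=\tau(K)=\tau(e)-1$. Then $e$ and $f$ have different colors, a contradiction.
\end{proof}

\section{Size-Ramsey numbers of $\ell$-trees}\label{sec:general}

\subsection{Coloring by residues}

When $d\ge2$ we have a choice of $g$ in Lemma~\ref{lem:family}. A smaller $g$ allows a larger host, but leaves more uncertainty in the value of $\tau$ on a pendant edge. Extra colors absorb this uncertainty.

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Note that $g\le d\le(r-1)g$. Set $j=\ceiling{(\ell+1)/g}$ and $x=\ceiling{s/2^\ell}$, and let $G$ be a $k$-graph with $|G|<(x/k)^j$. Let $\cD$ consist of all $(\ell+1)$-subsets of edges of $G$. At most $k^j|G|<x^j$ sequences of $j$ distinct vertices lie inside a member of $\cD$, so Lemma~\ref{lem:family} applies with $p=\ell+1$. Color each edge $f$ by the residue of $\floor{\tau(f)/g}$ modulo $r$.

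Consider a copy of $T_s^{(k,\ell)}$ with center $e$. A set of fewer than $d$ vertices misses an $(\ell+1)$-subset of $e$, so $\tau(e)\ge d$. By Observation~\ref{obs:drop}, some face $K$ of $e$ has $\tau(K)=\tau(e)-d$. Since $s>2^\ell(x-1)$, Lemma~\ref{lem:family}(ii) gives a pendant edge $f$ at $K$ with
\[
g\le\tau(e)-\tau(f)\le d\le(r-1)g.
\]
Hence $1\le\floor{\tau(e)/g}-\floor{\tau(f)/g}\le r-1$, and the copy is not monochromatic.
\end{proof}

\subsection{Coloring by depth}

For Theorem~\ref{thm:depth} we pass repeatedly from a family of sets to the family of smaller sets which have large degree in it. Bal, DeBiasio, and Lo~\cite{BDL} used such a sequence of families to bound the multicolor size-Ramsey numbers of short paths. Each step of the sequence gains a factor of order $s$. We spend $r-2$ colors on the edges which drop out of the sequence early, and we color the other edges red and blue using $\tau$.

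\begin{proof}[Proof of Theorem~\ref{thm:depth}]
As $\hat R_r$ is nondecreasing in $r$ and $a=\ell+1$ when $r=\ell$, we may assume that $r\le\ell$. We may also assume that $s\ge2^{\ell+1}$. Set
\[
j=a-r=\min\left\{\ell+1-r,\ \ceiling{\ell/d}\right\}\ge1\qquad\text{and}\qquad x=\floor{s/2^{\ell+1}},
\]
so that $s-2^\ell(x-1)\ge x$. Let $G$ be a $k$-graph with $|G|<x^a/(k^j2^{kr})$.

Let $B_0=E(G)$. For $i\in[r]$, let $B_i$ be the family of $(\ell+1-i)$-sets which lie in at least $x$ members of $B_{i-1}$. Double counting gives $x|B_i|\le2^k|B_{i-1}|$, and so
\begin{equation}\label{eq:Br}
k^j|B_r|<x^j.
\end{equation}
For $0\le i\le r$, call an edge or an $\ell$-set \emph{$i$-deep} if, for every $h\in[i]$, all of its $(\ell+1-h)$-subsets belong to $B_h$. Every edge is $0$-deep, and an edge is $i$-deep exactly when all of its faces are. The \emph{depth} of an edge is the largest $i\le r$ for which it is $i$-deep.

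\begin{claim}\label{clm:deep}
Let $0\le i<r$. If an $\ell$-set $K$ is the kernel of a sunflower of $x$ edges which are all $i$-deep, then $K$ is $(i+1)$-deep.
\end{claim}

\begin{proofclaim}
For $i=0$ this follows from the definition of $B_1$. Let $i\ge1$. The set $K$ is $i$-deep because it is a face of an $i$-deep edge. If $S\subseteq K$ has size $\ell-i$, then adding to $S$ a vertex of any petal gives a member of $B_i$. The petals are disjoint, so $S$ lies in at least $x$ members of $B_i$. Thus $S\in B_{i+1}$.
\end{proofclaim}

Let $\cD$ be the family of $r$-deep $\ell$-sets. Since $j\le\ell+1-r$, any $j$ vertices in a member of $\cD$ lie in a member of $B_r$. By \eqref{eq:Br}, we may apply Lemma~\ref{lem:family} with $p=\ell$ and $g=d$.

Our colors are $0,\dots,r-3$, red, and blue. An edge of depth $i\le r-3$ receives color $i$. An edge $f$ of depth at least $r-2$ is colored as follows.
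\begin{itemize}
\item If $\tau(f)>0$, then $f$ is red when $\ceiling{\tau(f)/d}$ is odd, and blue otherwise.
\item If $\tau(f)=0$, then $f$ is red when it is $(r-1)$-deep, and blue otherwise.
\end{itemize}

Suppose there is a monochromatic copy of $T_s^{(k,\ell)}$ with center $e$. If its color is $i\le r-3$, then by Claim~\ref{clm:deep} every face of $e$ is $(i+1)$-deep, although $e$ has depth $i$. So the copy is red or blue. All of its edges are then $(r-2)$-deep, and Claim~\ref{clm:deep} shows that $e$ is $(r-1)$-deep.

By Observation~\ref{obs:drop}, some face $K$ of $e$ has $\tau(K)=\max\{\tau(e)-d,0\}$. By Lemma~\ref{lem:family}(ii), there are pendant edges $f_1,\dots,f_x$ at $K$ with $\tau(f_h)=\tau(K)$ for all $h\in[x]$.

If $\tau(e)>d$, then $\tau(f_1)>0$ and $\ceiling{\tau(f_1)/d}=\ceiling{\tau(e)/d}-1$, so $e$ and $f_1$ have different colors. Hence $\tau(e)\le d$, and $e$ is red whether or not $\tau(e)=0$. Now $f_1,\dots,f_x$ are red and have $\tau(f_h)=0$, so they are $(r-1)$-deep. By Claim~\ref{clm:deep}, $K\in\cD$. Then $K$ contains a member of $\cF$, which contradicts $\tau(K)=0$.
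\end{proof}

\section{Corollaries and a matching upper bound}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:main} with $m=k$ and $t=s$ gives $\hat R(T_s^{(k)})=\Omega_k(s^k)$. The tree $T_s^{(k)}$ has $k(s+1)$ vertices, so both statements follow from Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, take the largest $s$ for which $T_s^{(k,\ell)}$ has at most $n$ vertices, so that $s=\Omega_k(n)$. If $r\ge k-\ell+1$, then $g=1$ in Theorem~\ref{thm:mod}. If $r\ge\ell$ or $(k,\ell)=(5,3)$, then $a=\ell+1$ in Theorem~\ref{thm:depth}. Finally, $(5,3)$ is the only pair with $k\le5$ and $2<\ell<k-1$.
\end{proof}

When $k\ge2\ell$, a single edge can contain two disjoint faces, and this is what makes a smaller host possible.

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
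The lower bound is Theorem~\ref{thm:depth} with $r=2$. For the upper bound, let $T=T_s^{(k,\ell)}$ and $n=|V(T)|$. Take $4n$ vertex-disjoint copies of $T_{2n}^{(k,\ell)}$. Whenever $K$ is a face of the center of one copy and $L$ is a face of a pendant edge of another, add an edge $f(K,L)$ consisting of $K\cup L$ and $k-2\ell$ new vertices. The resulting $k$-graph $G$ has $O_k(n^3)$ edges.

Suppose $G$ is $2$-colored with no monochromatic $T$. Call an $\ell$-set \emph{red-poor} if it is not the kernel of a sunflower of $n$ red edges, and define \emph{blue-poor} likewise. Every red edge has a red-poor face, since otherwise we could greedily build a red $T$ centered at it. The same holds for blue.

We may assume that the first $2n$ copies have red centers. For $i\in[2n]$, let $K_i$ be a red-poor face of the center of the $i$th copy. Some pendant edge at $K_i$ is blue, and we let $L_i$ be a blue-poor face of that edge. Consider the $2n(2n-1)$ edges $f(K_i,L_h)$ with $i\ne h$. For fixed $i$ they form a sunflower with kernel $K_i$, so at most $n-1$ of them are red. For fixed $h$ they form a sunflower with kernel $L_h$, so at most $n-1$ of them are blue. Thus $2n(2n-1)\le4n(n-1)$, a contradiction.
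\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the order of $\hat R(T_s^{(k,\ell)})$ when $k=\ell+1$ and when $k\ge2\ell\ge4$. Between these ranges our bounds meet only for $(k,\ell)=(5,3)$.

\begin{problem}
Determine the order of $\hat R(T_s^{(k,\ell)})$ for $\ell+2\le k<2\ell$. In particular, is the answer to Question~\ref{q} yes for $(k,\ell)=(6,4)$, where our exponents are $4$ and $5$?
\end{problem}

Theorem~\ref{thm:main} treats two different degrees around an edge. One could ask for a bound which takes all $k$ of them into account. The host in Proposition~\ref{prop:partite}, with parts of sizes $3ks_1,\dots,3ks_k$, shows that the following would be best possible.

\begin{problem}
Suppose that the $(k-1)$-subsets of some edge of a $k$-graph $H$ have degrees $s_1,\dots,s_k$. Must $\hat R(H)=\Omega_k(s_1s_2\cdots s_k)$?
\end{problem}

Finally, we have not tried to optimize the dependence on $k$. Theorem~\ref{thm:main} and Proposition~\ref{prop:partite} place $\hat R(T_s^{(k)})/s^k$ between $2^{-O(k^2)}$ and $(3k)^k$.

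\begin{problem}
For large $s$, how does $\hat R(T_s^{(k)})/s^k$ behave as a function of $k$?
\end{problem}

\end{document}
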